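\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\KKK}{\mathbf{K}}
\newcommand{\FFF}{\mathbf{F}}
\newcommand{\GGG}{\mathbf{G}}
\newcommand{\DDD}{\mathbb{D}}
\newcommand{\JJJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An elementary proof of universality for zeros]{An elementary proof of universality for zeros of random analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\GGG_n(z)=\sum_{k\geq 0}\xi_k f_{k,n}z^k$, where the $\xi_k$ are non-degenerate i.i.d.\ random variables with a finite logarithmic moment and the deterministic weights satisfy, roughly, $|f_{k,n}|=e^{-nu(k/n)+o(n)}$. Kabluchko and Zaporozhets proved that the zero counting measure of $\GGG_n$, divided by $n$, converges in probability to a limit determined by the Legendre--Fenchel transform of $u$. We give a short proof of this theorem which yields almost sure convergence under the same assumptions. It needs no anti-concentration inequality for sums of random variables and no compactness theorem for subharmonic functions. The key observation is that if $\GGG_n$ is small on a disk, then a whole block of the $\xi_k$ is nearly determined by the remaining ones.
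\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Statement of the problem}
Let $\xi_0,\xi_1,\ldots$ be independent identically distributed (i.i.d.) complex random variables. We assume throughout that they are non-degenerate, that is, not a.s.\ constant, and that
\begin{equation}\label{eq:moment}
\E\log(1+|\xi_0|)<\infty.
\end{equation}
By a theorem of Ibragimov and Zaporozhets~\cite{IZ}, the zeros of the \textit{Kac polynomials} $\KKK_n(z)=\sum_{k=0}^n\xi_kz^k$ then equidistribute a.s.\ on the unit circle. Kabluchko and Zaporozhets~\cite{KZ12,KZ14} inserted deterministic weights $f_{k,n}\in\C$ and found the limiting distribution of the zeros of
\begin{equation}\label{eq:G}
\GGG_n(z)=\sum_{k=0}^\infty \xi_kf_{k,n}z^k,
\end{equation}
in the sense of convergence in probability. The limit is \textit{universal}: it depends on the weights only. Our purpose is to give an elementary proof of their theorem.

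The proofs of this theorem and of its variants known to us~\cite{KZ12,KZ14,BD,BB} begin with an easy upper bound for the potential $\frac1n\log|\GGG_n|$ and continue with two harder steps. The first is a lower bound at a fixed point $z$, obtained from the two-dimensional Kolmogorov--Rogozin inequality. The second is the passage from pointwise convergence of the potentials to convergence of their integrals. In~\cite{KZ12} this rests on the Poisson--Jensen formula and a lemma of Tao and Vu~\cite{TV}. The shorter route, followed for instance by Bloom and Dauvergne~\cite{BD} and, in several variables, by Bayraktar and Bojnik~\cite{BB}, is to extract a.s.\ convergent subsequences and to apply the compactness theorem for subharmonic functions. In one variable, the Kolmogorov--Rogozin bound $O(n^{-1/2})$ is not summable, and a.s.\ convergence was left open in~\cite{KZ12}, except in special cases. Bloom and Dauvergne~\cite[Theorem~6.5]{BD} proved it for polynomials, noting that their method extends to series; see also~\cite{D}. They used the inverse Littlewood--Offord theory of H.~Nguyen and Vu~\cite{HNV}.

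We do not estimate $\GGG_n$ from below at any prescribed point. Instead, we estimate its \textit{maximum over a small disk} $D$. Freeze all the $\xi_k$ except for a block of about $\delta n$ consecutive ones whose weights are nearly dominant on $D$. If two values of the block both make $\GGG_n$ small on $D$, then the difference of the two resulting functions is also small on $D$. This difference consists of about $\delta n$ consecutive monomials, so by Cauchy's inequalities the two values of the block almost coincide. By independence, $\GGG_n$ is small on $D$ with exponentially small probability. This replaces the first step, and one application of the sub-mean value inequality replaces the second. Almost sure convergence then comes directly from the Borel--Cantelli lemma, and no subsequences are needed.

Several ingredients are borrowed. The use of potentials, the upper bound and the choice of the block follow~\cite{KZ12}. The plan of finding one large value in every small disk and then using subharmonicity was used by Sodin and Tsirelson~\cite{ST} for the Gaussian entire function. They apply Cauchy's inequalities to a block of coefficients on a disk centered at $0$, and reach other disks by translation invariance, which is special to their model. What we add is the subtraction argument above, which works on any disk avoiding $0$ and for any non-degenerate law. Lower bounds at an unspecified point of a small disk also appear in the work of O.~Nguyen and Vu~\cite{ONV} on local universality. Zhu~\cite{Zhu} combines Cauchy's estimates with an exponential bound for a block of derivatives in a different problem, concerning polynomials with independent roots.

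Section~\ref{sec:results} states the theorem, first for one ensemble and then in general. The special case is deduced in Section~\ref{sec:special}. Sections~\ref{sec:maxima} and~\ref{sec:general} contain the proof of the general result.

\subsection{Notation}\label{subsec:notation}
We write $\DDD_r=\{z\in\C:|z|<r\}$ for $0<r\leq\infty$. Planar Lebesgue measure is denoted by $\lambda$, and the uniform probability measure on the circle $\{|z|=r\}$ by $\lambda_r$. All disks have positive radius, and $\|G\|_D=\max_D|G|$ for a closed disk $D$. For an analytic function $G\not\equiv0$, the measure $\mu_G$ counts the zeros of $G$ with multiplicities; for $G\equiv0$ we put $\mu_G=0$. \textit{Vague} convergence of measures means convergence of the integrals of all continuous, compactly supported functions.

Besides Cauchy's inequalities, we use two textbook facts about an analytic function $G\not\equiv0$. First, $\log|G|$ is subharmonic, so that its value at the center of a disk is at most its mean over the disk. Second, in the sense of distributions,
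\begin{equation}\label{eq:laplace}
\Delta\log|G|=2\pi\mu_G.
\end{equation}

\section{Statement of results}\label{sec:results}
\subsection{The elliptic ensemble}
For $\alpha>0$, let
$$
\FFF_n(z)=\sum_{k=0}^n\xi_k\binom nk^{\alpha}z^k.
$$
This is one of the ensembles for which the question of a.s.\ convergence was raised in~\cite{KZ12}. The answer, which is covered by~\cite{BD}, is as follows.

\begin{theorem}\label{theo:elliptic}
With probability $1$, the measures $\frac1n\mu_{\FFF_n}$ converge vaguely to the rotationally invariant probability measure which gives mass $r^{1/\alpha}/(1+r^{1/\alpha})$ to $\DDD_r$ for every $r>0$.
\end{theorem}

\subsection{The general result}\label{subsec:general}
We work under the assumptions of~\cite{KZ12}. They involve a profile $f:[0,\infty)\to[0,\infty)$ and a number $T_0\in(0,\infty]$.
\begin{enumerate}
\item[(A1)] The profile is positive on $[0,T_0)$ and vanishes on $(T_0,\infty)$.
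\item[(A2)] Its restriction to $\{t\in\R:0\leq t\leq T_0\}$ is continuous.
\item[(A3)] For each $A>0$, we have $\max_{0\leq k\leq An}\bigl||f_{k,n}|^{1/n}-f(k/n)\bigr|\to0$ as $n\to\infty$.
\item[(A4)] The radius $R_0:=\liminf_{t\to\infty}f(t)^{-1/t}$ belongs to $(0,\infty]$, and
$$
\liminf_{n\to\infty,\ k/n\to\infty}|f_{k,n}|^{-1/k}\geq R_0.
$$
\end{enumerate}
We will see in Section~\ref{subsec:upper} that for each $r<R_0$ the series~\eqref{eq:G} converges a.s.\ on $\DDD_r$ as soon as $n$ exceeds a deterministic threshold. This is enough for vague convergence on $\DDD_{R_0}$ to make sense. The Legendre--Fenchel transform of $u=-\log f$ is
$$
I(s)=\sup_{t\geq0}\,(st+\log f(t)).
$$
It is convex, non-decreasing and bounded below by $\log f(0)>-\infty$. It is finite for $s<\log R_0$, because $f$ is locally bounded and $f(t)e^{st}\leq1$ for large $t$. We denote its left derivative by $I'$.

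\begin{theorem}\label{theo:general}
Assume \textup{(A1)--(A4)}. With probability $1$, the measures $\frac1n\mu_{\GGG_n}$ converge vaguely on $\DDD_{R_0}$ to the rotationally invariant, locally finite measure $\mu$ determined by
\begin{equation}\label{eq:mu}
\mu(\DDD_r)=I'(\log r),\qquad 0<r<R_0.
\end{equation}
\end{theorem}

In particular, the convergence holds in probability. This is the main result of Kabluchko and Zaporozhets; see~\cite[Theorem~2.9]{KZ12} and~\cite[Theorem~2.8]{KZ14}.

\subsection{Logarithmic potentials}
Define
$$
p_n(z)=\frac1n\log|\GGG_n(z)|,\qquad p(z)=I(\log|z|),\qquad p(0)=\lim_{s\to-\infty}I(s).
$$
By the properties of $I$ listed above, $p$ is finite and continuous on $\DDD_{R_0}$ and is non-decreasing in $|z|$. Moreover,
\begin{equation}\label{eq:p}
e^{p(r)}=\sup_{t\geq0}f(t)r^t,\qquad 0<r<R_0.
\end{equation}
The probabilistic part of the proof of Theorem~\ref{theo:general} is the following statement.

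\begin{theorem}\label{theo:maxima}
Assume \textup{(A1)--(A4)}. With probability $1$, for all closed disks $D\subset\DDD_{R_0}$,
\begin{equation}\label{eq:maxima}
\min_Dp\ \leq\ \liminf_{n\to\infty}\max_Dp_n\ \leq\ \limsup_{n\to\infty}\max_Dp_n\ \leq\ \max_Dp.
\end{equation}
\end{theorem}

\begin{remark}
The disk cannot be replaced by a point, even a fixed one. If the $\xi_k$ are symmetric signs, then $\KKK_n(1)$ is a simple random walk and vanishes infinitely often.
\end{remark}

\section{Proof: The special case}\label{sec:special}
\begin{proof}[Proof of Theorem~\ref{theo:elliptic}]
Let $H(t)=-t\log t-(1-t)\log(1-t)$ on $[0,1]$. The standard bounds $\frac1{n+1}e^{nH(k/n)}\leq\binom nk\leq e^{nH(k/n)}$ give (A1)--(A4) with $T_0=1$, $R_0=\infty$ and $f=e^{\alpha H}$ on $[0,1]$. Here $I(s)=\alpha\log(1+e^{s/\alpha})$, and Theorem~\ref{theo:general} applies.
\end{proof}

\section{Proof of Theorem~\ref{theo:maxima}}\label{sec:maxima}
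\subsection{The conditions on the random coefficients}
The law of the $\xi_k$ enters only through the next lemma.

\begin{lemma}\label{lem:xi}
\textup{(a)} With probability $1$, $\sum_{k\geq0}|\xi_k|\theta^k<\infty$ for all $\theta\in(0,1)$.

\textup{(b)} There are $\eta>0$ and $q\in(0,1)$ such that $\P[|\xi_k-x|\leq\eta]\leq q$ for all $x\in\C$ and all $k$.
\end{lemma}

\begin{proof}
By~\eqref{eq:moment}, $\sum_k\P[\log(1+|\xi_k|)>\eps k]<\infty$ for each $\eps>0$. The Borel--Cantelli lemma gives $\limsup_k|\xi_k|^{1/k}\leq1$ a.s., which is~(a). For~(b), take two points $v_1\neq v_2$ in the support of the law of $\xi_0$ and put $\eta=|v_1-v_2|/5$. Every closed disk of radius $\eta$ misses the $\eta$-neighborhood of $v_1$ or that of $v_2$, and both neighborhoods have positive probability.
\end{proof}

\subsection{Upper bound}\label{subsec:upper}
Let $0<r<R<R'<R_0$ and put $M_n=\sup_{k\geq0}|f_{k,n}|R^k$. By~(A4), if $A$ is large enough, then for all $n\geq A$ and $k\geq An$,
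$$
(|f_{k,n}|R^k)^{1/n}\leq(R/R')^{k/n}\leq(R/R')^A\leq e^{p(R)}.
$$
By~(A3) and~\eqref{eq:p}, uniformly in $k\leq An$,
$$
(|f_{k,n}|R^k)^{1/n}=f(k/n)R^{k/n}+o(1)\leq e^{p(R)}+o(1).
$$
Hence $\limsup_n\frac1n\log M_n\leq p(R)$. On the event of Lemma~\ref{lem:xi}(a), the estimate
$$
\sum_{k\geq0}|\xi_kf_{k,n}|r^k\leq M_n\sum_{k\geq0}|\xi_k|(r/R)^k
$$
shows that~\eqref{eq:G} converges for $|z|\leq r$ whenever $M_n<\infty$, and that
$$
\limsup_{n\to\infty}\max_{|z|\leq r}p_n(z)\leq p(R).
$$
Given $D$, take $r=\max_D|z|$ and let $R\downarrow r$. Since $p(r)=\max_Dp$, we obtain the last inequality in~\eqref{eq:maxima}.

\subsection{Lower bound}\label{subsec:lower}
Fix a closed disk $D=\{|z-a|\leq\rho\}\subset\DDD_{R_0}$ which does not contain $0$, and put
$$
r=|a|-\rho>0,\qquad C=1+2|a|/\rho.
$$
Thus $\min_Dp=p(r)$. In the next lemma it is essential that the constant depends on the length of the block of monomials but not on its position.

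\begin{lemma}\label{lem:cauchy}
If $P(z)=\sum_{k=l}^{l+m}c_kz^k$ with $l,m\geq0$, then $|c_k|r^k\leq C^m\|P\|_D$ for all $k$.
\end{lemma}

\begin{proof}
Write $P(z)=z^l\sum_{j=0}^mb_j(z-a)^j$. Since $|z|\geq r$ on $D$, Cauchy's inequalities for $z^{-l}P(z)$ on $D$ give $|b_j|\leq r^{-l}\rho^{-j}\|P\|_D$. On the circle $|z|=r$ we have $|z-a|\leq2|a|$, and therefore
$$
|P(z)|\leq\|P\|_D\sum_{j=0}^m(2|a|/\rho)^j\leq C^m\|P\|_D.
$$
Now apply Cauchy's inequalities on this circle.
\end{proof}

\begin{lemma}\label{lem:small}
For every $\eps>0$ there is $c>0$ such that, for all large $n$,
$$
\P\bigl[\|\GGG_n\|_D\leq e^{n(p(r)-4\eps)}\bigr]\leq e^{-cn}.
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:p}, (A1) and~(A2), there is a compact interval $J\subset[0,\infty)$ of length $\delta>0$ on which $f(t)r^t\geq e^{p(r)-\eps}$. Shrinking $J$, we may assume that $C^\delta\leq e^\eps$. Let $\JJJ_n$ be the set of integers $k$ with $k/n\in J$. By~(A3), for large $n$,
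\begin{equation}\label{eq:block}
|f_{k,n}|r^k\geq e^{n(p(r)-2\eps)},\qquad k\in\JJJ_n.
\end{equation}

Condition on $(\xi_k)_{k\notin\JJJ_n}$. Let $S\subset\C^{\JJJ_n}$ be the set of those values of $(\xi_k)_{k\in\JJJ_n}$ for which $\|\GGG_n\|_D\leq e^{n(p(r)-4\eps)}$. If $x,y\in S$, then the difference of the two corresponding functions,
$$
P(z)=\sum_{k\in\JJJ_n}(x_k-y_k)f_{k,n}z^k,
$$
satisfies $\|P\|_D\leq2e^{n(p(r)-4\eps)}$. Lemma~\ref{lem:cauchy} applies with $m\leq\delta n$. Together with~\eqref{eq:block}, it gives
$$
|x_k-y_k|\leq\frac{C^{\delta n}\cdot2e^{n(p(r)-4\eps)}}{e^{n(p(r)-2\eps)}}\leq2e^{-\eps n},\qquad k\in\JJJ_n.
$$
Once $2e^{-\eps n}\leq\eta$, the set $S$ is therefore contained in a product of closed disks of radius $\eta$. By independence and Lemma~\ref{lem:xi}(b), the conditional probability that $(\xi_k)_{k\in\JJJ_n}\in S$ is at most $q^{|\JJJ_n|}\leq q^{\delta n-1}$. Taking the expectation completes the proof.
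\end{proof}

By Lemma~\ref{lem:small} and the Borel--Cantelli lemma, the first inequality in~\eqref{eq:maxima} holds a.s.\ for our disk $D$. Hence it holds a.s.\ simultaneously for all closed disks in $\DDD_{R_0}\setminus\{0\}$ with rational center and radius. Every disk in $\DDD_{R_0}$ contains one of these, and the inequality is preserved when the disk is enlarged. Theorem~\ref{theo:maxima} is proved.

\section{Proof of Theorem~\ref{theo:general}}\label{sec:general}
\subsection{Convergence of the potentials}
The rest of the argument is deterministic. The next lemma is known in substance: it can be derived from~\cite[Theorems~3.2.12 and~3.2.13]{H}, and a similar criterion appears in~\cite[Section~2]{BD}. We prove it directly.

\begin{lemma}\label{lem:L1}
Let $p$ be continuous and let $p_n$ be subharmonic on an open set $U\subset\C$. If~\eqref{eq:maxima} holds for all closed disks $D\subset U$, then $\int_K|p_n-p|\,d\lambda\to0$ for every compact $K\subset U$.
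\end{lemma}

\begin{proof}
Fix $\eps>0$. Consider the finitely many closed squares $Q$ of a grid of mesh $h\leq1$ which meet $K$. Let $D_Q$ be the closed disk of radius $3h$ concentric with $Q$. Choose $h$ so small that each $D_Q$ lies in $U$ and $p$ oscillates by at most $\eps$ on it.

Fix $Q$ and put $b=\max_{D_Q}p+\eps$, so that $0\leq b-p\leq2\eps$ on $D_Q$. Apply~\eqref{eq:maxima} to $D_Q$ and to the disk inscribed in $Q$. For large $n$, we get $p_n\leq b$ on $D_Q$, and $p_n(w_n)\geq b-3\eps$ at some point $w_n\in Q$. The disk $B$ of radius $2h$ centered at $w_n$ satisfies $Q\subset B\subset D_Q$. By the sub-mean value inequality,
$$
\int_Q|b-p_n|\,d\lambda\leq\int_B(b-p_n)\,d\lambda\leq4\pi h^2\,(b-p_n(w_n))\leq12\pi\eps\,\lambda(Q).
$$
Hence $\int_Q|p_n-p|\,d\lambda\leq(12\pi+2)\eps\,\lambda(Q)$ for large $n$. Sum over the squares. Their total area is at most the area of the $2$-neighborhood of $K$, and $\eps$ is arbitrary.
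\end{proof}

\subsection{Identification of the limit}
We check that $\Delta p=2\pi\mu$. On $(-\infty,\log R_0)$ the function $I'$ is non-negative, non-decreasing and left-continuous. It tends to $0$ at $-\infty$, because $I$ is bounded below. So there is a measure $\bar\mu$ on $(0,R_0)$ with $\bar\mu((0,r))=I'(\log r)$, and the measure in~\eqref{eq:mu} is $\mu=\int\lambda_r\,\bar\mu(dr)$. By Fubini's theorem,
\begin{equation}\label{eq:mixture}
p(z)-p(0)=\int_0^{|z|}\bar\mu((0,v))\,\frac{dv}{v}=\int\log^+\frac{|z|}{r}\,\bar\mu(dr).
\end{equation}
The function $\log^+(|z|/r)=\int\log|1-z/w|\,\lambda_r(dw)$ has Laplacian $2\pi\lambda_r$, by~\eqref{eq:laplace}. Integrating~\eqref{eq:mixture} against the Laplacian of a test function, we obtain $\Delta p=2\pi\mu$. Here Fubini's theorem applies because $\log^+\geq0$ and $p$ is locally bounded.

\subsection{Convergence of the zeros}
Fix an outcome for which the conclusions of Lemma~\ref{lem:xi}(a) and Theorem~\ref{theo:maxima} hold. Let $\varphi$ be smooth with compact support in $\DDD_R$, where $R<R_0$. For large $n$, the function $\GGG_n$ is analytic on $\DDD_R$, and it is not identically zero by~\eqref{eq:maxima}. By~\eqref{eq:laplace} and Lemma~\ref{lem:L1} with $U=\DDD_R$,
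$$
\frac1n\int\varphi\,d\mu_{\GGG_n}=\frac1{2\pi}\int p_n\,\Delta\varphi\,d\lambda\ \underset{n\to\infty}{\longrightarrow}\ \frac1{2\pi}\int p\,\Delta\varphi\,d\lambda=\int\varphi\,d\mu.
$$
Since the measures are positive, this extends to all continuous, compactly supported $\varphi$ by smooth approximation from above and from below. Theorem~\ref{theo:general} is proved. \qed

\begin{remark}
The proof applies without change to independent, not identically distributed $\xi_k$ which have the two properties of Lemma~\ref{lem:xi}. If $n$ is a real parameter, as in the flat and hyperbolic ensembles of~\cite{KZ12}, it gives a.s.\ convergence along every sequence with $n_j\geq j$, and hence convergence in probability as $n\to\infty$.
\end{remark}

\end{document}
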